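# Azumaya objects by transposition: a short proof of Johnson's characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson characterized the Azumaya objects of a closed autonomous symmetric monoidal bicategory, and gave a further characterization when the bicategory is triangulated. We prove both at full strength from one Yoneda square, two applications of the interchange law, and a cone. The canonical maps in the theorem are all obtained by transposition, starting from identities, and transposition along an equivalence preserves invertibility.

## 1. The theorem and earlier proofs

The definitions are Johnson's [J1] and are recalled in §2.

**Theorem.** *Let $\mathcal B$ be a closed autonomous symmetric monoidal bicategory with unit $k$. Let $A$ be an object, and let $T=\lfloor A\rfloor\colon k\to A^e=A\otimes A^{\rm op}$ be its canonical 1-cell. The following are equivalent.*

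1. *$T$ is invertible.*
2. *$A$ is central and faithfully separable.*
3. *$A$ is endomorphic and faithfully projective.*
4. *$A^e\simeq k$.*
5. *$A$ is Azumaya, that is, $A\otimes B\simeq k$ for some $B$.*
6. *$A$ is dualizable over $A^e$ and central, and composition with $T$ reflects isomorphisms in $\mathcal B(A^e,A^e)$.*
7. *$A$ is dualizable over $k$ and endomorphic, and composition with $T$ reflects isomorphisms in $\mathcal B(k,k)$.*

*If $\mathcal B$ is triangulated, the last clause of (6) holds exactly when $A^e$ is strongly target-$T$-local, and the last clause of (7) holds exactly when $k$ is strongly source-$T$-local.*

The equivalence of (1)–(5) is [J1, Theorem 1.6]. The equivalence of (5)–(7), in triangulated form, is [J1, Theorem 1.8]. Together they form the main characterization theorem of that paper, which extends work of Auslander–Goldman [AuG], Pareigis [P] and Vitale [V]. We do not revisit the paper's applications, such as the one to Eilenberg–Mac Lane spectra.

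**Johnson's proof** has three separate parts.

- The equivalence of (1)–(3) rests on the duality theory of May–Sigurdsson [MS, §16.4]. It uses the dual-basis criterion and the identification of duals with internal homs.
- For (5)⇒(1), he chooses an invertible $P\colon k\to A\otimes B$ and identifies $P\otimes(P^*)^{\rm op}$ with $\lfloor A\otimes B\rfloor\cong\lfloor A\rfloor\otimes\lfloor B\rfloor$. He then builds an inverse of $\lfloor A\rfloor$ and checks it by a diagram chase.
- The triangulated statement uses Bousfield localization and a factorization of adjunctions due to Baker–Lazarev [BL].

**The shortest other route I know** replaces the diagram chase by uniqueness of duality data. Toën uses this for dg algebras [T, Proposition 2.5]; see Antieau–Gepner [AG, §3.3] for ring spectra. Brochier–Jordan–Safronov–Snyder likewise test invertibility on duality data, one categorical level at a time [BJSS, Lemma 2.24 and following]. Their criterion was recently extended to $E_n$-algebras [BV, SSS].

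These papers concern Morita categories, but their formal argument can be adapted to Johnson's setting. One improves $A\otimes B\simeq k$ to a duality datum, exhibits $\lfloor A\rfloor$ as part of a second duality datum, and compares the two. One still needs the duality theory of 1-cells to reach (2) and (3), and a further argument for the locality conditions.

**What is new here** is the following simplification.

- A single lemma about ordinary categories shows that (5) makes $\lfloor A\rfloor$ and all six maps in (2) and (3) invertible. No duality datum for $A$ is constructed, no duality data are compared, and the dual-basis criterion is not needed.
- Both of Johnson's theorems come from one cycle of implications. Conditions (6) and (7) are intermediate steps in that cycle and require no triangulation. Localization theory is not used.

The tools themselves are classical. Lemma 1 is a form of the Yoneda lemma, and the two calculations in Proposition 2 are standard manipulations of adjunctions (compare [ML, Chapter IV]). Johnson already combines a triangle identity with reflection of isomorphisms in [J2, §4]. No result from the papers discussed above is used in the proof.

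## 2. Definitions

We compose 1-cells in diagrammatic order, so $M\colon X\to Y$ and $N\colon Y\to Z$ give $MN\colon X\to Z$. Juxtaposition also denotes whiskering. The symbol $\circ$ denotes composition of 2-cells, or of arrows in an ordinary category, in the usual order. Associators and unitors are suppressed.

Let $h\mathcal B$ be the ordinary category whose objects are those of $\mathcal B$ and whose arrows are isomorphism classes of 1-cells. If $\mathcal B$ is symmetric monoidal, then so is $h\mathcal B$, since the invertible structural 2-cells become equalities.

The *mirror* of a notion is obtained by reversing the 1-cells and keeping the direction of the 2-cells.

**Duality.** A *dual pair* consists of 1-cells $T\colon X\to Y$ and $S\colon Y\to X$ with 2-cells $\eta\colon 1_X\to TS$ and $\varepsilon\colon ST\to 1_Y$ such that
$$T\varepsilon\circ\eta T=\mathrm{id}_T,\qquad \varepsilon S\circ S\eta=\mathrm{id}_S. \tag{2.1}$$
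Then $T$ is *right-dualizable*, or *dualizable over $Y$*. The mirror notion is *dualizable over $X$*.

We call $T$ *invertible*, and write $X\simeq Y$, if it belongs to a dual pair with $\eta$ and $\varepsilon$ invertible. The relation $\simeq$ is Johnson's *Eilenberg–Watts equivalence*. Inverting (2.1) shows that $(S,T,\varepsilon^{-1},\eta^{-1})$ is then also a dual pair, so invertibility is its own mirror.

**Closed structure.** The bicategory is *closed* if, for every $T\colon X\to Y$ and every $Z$, the functor $M\mapsto MT$ from $\mathcal B(Z,X)$ to $\mathcal B(Z,Y)$ has a right adjoint $t\mathrm{Hom}(T,-)$, and the mirror adjoints $s\mathrm{Hom}(T,-)$ also exist.

Write $f^\flat\colon MT\to N$ for the transpose of $f\colon M\to t\mathrm{Hom}(T,N)$. Transposition is bijective, and its naturality says
$$(f\circ g)^\flat=f^\flat\circ gT. \tag{2.2}$$

Put $D=t\mathrm{Hom}(T,1_Y)$ and $E=t\mathrm{Hom}(T,T)$. The *unit* $\iota\colon 1_X\to E$, the *evaluation* $e\colon DT\to 1_Y$ and the *coevaluation* $\nu\colon TD\to E$ are defined by
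$$\iota^\flat=\mathrm{id}_T,\qquad e=(\mathrm{id}_D)^\flat,\qquad \nu^\flat=Te. \tag{2.3}$$

**Autonomy.** An autonomous structure provides objects $A^{\rm op}$ and natural equivalences $\mathcal B(Z,C\otimes A^{\rm op})\simeq\mathcal B(Z\otimes A,C)$. We use only the case $C=A$, and only the resulting bijection
$$h\mathcal B(Z,A^e)\cong h\mathcal B(Z\otimes A,A),\qquad\text{natural in }Z. \tag{2.4}$$
By definition, $\lfloor A\rfloor\colon k\to A^e$ corresponds to the identity of $A$, read as the unit constraint $k\otimes A\to A$.

For $T=\lfloor A\rfloor$, the object $A$ is *central* if $\iota$ is invertible, and *faithfully separable* if $\nu$ and $e$ are invertible. *Endomorphic* and *faithfully projective* are the respective mirror conditions on $T$. Dualizability of $A$ over $A^e$ or over $k$ means that of $T$.

**Locality.** Of the axioms for a triangulated bicategory, we use only that the hom-categories are triangulated and that composition with a 1-cell is exact.

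For $T\colon X\to Y$, call $M\in\mathcal B(Y,Y)$ *acyclic* if $TM=0$. Call $N\in\mathcal B(Y,Y)$ *local* if $\mathrm{Hom}(M,\Sigma^nN)=0$ for all acyclic $M$ and all integers $n$. The object $Y$ is *strongly target-$T$-local* if localization from $\mathcal B(Y,Y)$ to its full subcategory of local objects is an equivalence. Since localization is the left adjoint of the inclusion, this says precisely that every object of $\mathcal B(Y,Y)$ is local. The mirror condition is that $X$ be *strongly source-$T$-local*.

## 3. The proof

**Lemma 1.** *Let $F\colon\mathcal C\to\mathcal D$ be an equivalence of categories. Fix objects $r\in\mathcal C$ and $d\in\mathcal D$, and let $f\mapsto f^\flat$ be a bijection $\mathcal C(x,r)\to\mathcal D(Fx,d)$, natural in $x$. Then $f\colon c\to r$ is invertible if and only if $f^\flat$ is.*

*Proof.* The square
$$
\begin{array}{ccc}
\mathcal C(x,c)&\xrightarrow{\ f\circ-\ }&\mathcal C(x,r)\\
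{\scriptstyle F}\big\downarrow&&\big\downarrow{\scriptstyle\flat}\\
\mathcal D(Fx,Fc)&\xrightarrow{\ f^\flat\circ-\ }&\mathcal D(Fx,d)
\end{array}
$$
commutes by naturality, and its vertical maps are bijections. By Yoneda, $f$ is invertible exactly when the top map is bijective for all $x$. The same holds for $f^\flat$ and the bottom map, because every object of $\mathcal D$ is isomorphic to some $Fx$. ∎

**Proposition 2.** *For a 1-cell $T\colon X\to Y$ in a closed bicategory, the following are equivalent.*

- (a) *$T$ is an isomorphism in $h\mathcal B$.*
- (b) *$\iota$, $e$ and $\nu$ are invertible.*
- (c) *$T$ is right-dualizable, $\iota$ is invertible, and $M\mapsto TM$ reflects isomorphisms in $\mathcal B(Y,Y)$.*
- (d) *$T$ is invertible.*

*Proof.* **(a)⇒(b).** The functors $M\mapsto MT$ are equivalences, so Lemma 1 applies to the three equations (2.3). The first shows that $\iota$ is invertible. The second shows that $e$ is invertible. Hence $Te$ is invertible, and the third shows that $\nu$ is invertible.

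**(b)⇒(c).** Since $DT\cong 1_Y$, the functor $M\mapsto TM$ reflects isomorphisms. Put $\eta=\nu^{-1}\circ\iota$. Transposing $\nu\circ\eta=\iota$ gives $Te\circ\eta T=\mathrm{id}_T$. By (2.2) and the interchange law,
$$(eD\circ D\eta)^\flat=e\circ eDT\circ D\eta T=e\circ D(Te\circ\eta T)=e=(\mathrm{id}_D)^\flat .$$
Thus $eD\circ D\eta=\mathrm{id}_D$, and $(T,D,\eta,e)$ is a dual pair.

**(c)⇒(d).** Let $(T,S,\eta,\varepsilon)$ be a dual pair. For any 2-cell $p\colon M\to 1_X$ we have $(\iota\circ p)^\flat=pT$. As $\iota$ is invertible, $p\mapsto pT$ is therefore a bijection $\mathrm{Hom}(M,1_X)\to\mathrm{Hom}(MT,T)$.

Choose $p\colon TS\to 1_X$ with $pT=T\varepsilon$. Then $(p\circ\eta)T=\mathrm{id}_T$ by (2.1), so $p\circ\eta=\mathrm{id}$. By the interchange law and (2.1),
$$\eta\circ p=pTS\circ TS\eta=T(\varepsilon S\circ S\eta)=\mathrm{id}.$$
So $p$ and $\eta$ are mutually inverse. Hence $T\varepsilon=pT$ is invertible, and the last clause of (c) shows that $\varepsilon$ is invertible.

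**(d)⇒(a)** is immediate. ∎

**Proof of the Theorem.** Proposition 2 for $T=\lfloor A\rfloor$ gives (1)⇔(2)⇔(6). Its mirror gives (1)⇔(3)⇔(7). The implication (1)⇒(4) holds by definition, and (4)⇒(5) follows by taking $B=A^{\rm op}$.

Assume (5). In $h\mathcal B$ we have $B\otimes A\cong A\otimes B\cong k$, so the functor $-\otimes A$ is an equivalence with quasi-inverse $-\otimes B$. Apply Lemma 1 to (2.4). The transpose of $\lfloor A\rfloor$ is the isomorphism $k\otimes A\to A$, so $\lfloor A\rfloor$ is an isomorphism in $h\mathcal B$. Proposition 2 now gives (1).

Finally, let $\mathcal B$ be triangulated, and let $T\colon X\to Y$ be any 1-cell. We claim that in $\mathcal B(Y,Y)$,
$$\text{all objects are local}\iff\text{all acyclic objects are zero}\iff M\mapsto TM\text{ reflects isomorphisms}.$$

For the first equivalence, an object that is both acyclic and local has zero identity map. Conversely, if all acyclic objects are zero, then locality holds trivially.

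For the second, exactness shows that $Tf$ is invertible exactly when the cone of $f$ is acyclic. This gives the forward implication. For the converse, apply reflection of isomorphisms to $0\to M$ with $M$ acyclic.

The claim and its mirror prove the last assertion of the Theorem. ∎

## 4. Consequences of the proof

**Weaker hypotheses.** Symmetry was used only to deduce $B\otimes A\simeq k$ from $A\otimes B\simeq k$. Autonomy was used only through the bijection (2.4) for the given object $A$. The Theorem therefore holds in any closed braided monoidal bicategory, for any objects $A$ and $A^{\rm op}$ equipped with such a bijection. The triangulated statement needs neither infinite coproducts nor exactness of the internal homs.

**Arbitrary 1-cells.** Proposition 2 and the claim about locality apply to every 1-cell. They also prove Johnson's general invertibility criterion [J1, Proposition 4.21], with no monoidal structure assumed.

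**The two-sided criterion.** Before its last sentence, the proof of (c)⇒(d) shows that $TS\cong 1_X$ whenever $T$ is right-dualizable and $\iota$ is invertible. The mirror hypotheses give $S'T\cong 1_Y$ for some $S'$. Together these make $T$ an isomorphism in $h\mathcal B$. Hence $A$ is Azumaya if and only if it is central, endomorphic, and dualizable over both $k$ and $A^e$. This is the analogue of [BJSS, Theorem 1.3] in Johnson's setting.
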